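\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,xspace}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\DA}{\mathbb A}
\newcommand{\DJ}{\mathbb J}
\newcommand{\Arr}{\C^{\mathbf 2}}
\newcommand{\Sq}{\mathbb S\mathbf q(\C)}
\newcommand{\Alg}{\mathsf R\text-\mathbf{Alg}}
\newcommand{\DAlg}{\mathsf R\text-\mathbb A\mathbf{lg}}
\newcommand{\Fib}{\mathbf{Fib}(\DJ)}
\newcommand{\Drl}{\DJ^{\pitchfork\mskip-9.2mu\pitchfork}}
\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\fl}[1]{\alg L{#1}}
\newcommand{\fr}[1]{\alg R{#1}}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\awfs}{\textsc{awfs}\xspace}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
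\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Accessible algebraic weak factorisation systems]{Accessible algebraic weak factorisation systems:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Garner proved that, on a locally presentable category, each small double category of maps cofibrantly generates an algebraic weak factorisation system (\awfs), and that the \awfs obtained in this way are exactly the accessible ones. We give a short proof of this theorem which uses only Beck's monadicity theorem and the first properties of locally presentable categories. Free algebras are built by adjoining fillers and identifying whatever is identified in every algebra. The comonad and distributive law axioms are then instances of a single identity, which also yields Bourke and Garner's Beck theorem for \awfs. For the converse, generators are read off from the factorisations themselves, so that no accessibility result for categories of coalgebras is needed.
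\end{abstract}

\maketitle

\section{Introduction}

In a \emph{weak factorisation system} on a category $\C$, every map is a left map followed by a right map, and every square from a left map to a right map has a diagonal filler. An \emph{algebraic} weak factorisation system~\cite{GT,Garner09}, or \awfs, turns these assertions of existence into structure. The two factors of a map are its images under a comonad $\mathsf L$ and a monad $\mathsf R$ on the arrow category $\Arr$; the left and right maps are the coalgebras and the algebras; and fillers are given by a formula. The algebras can be composed, and so are the vertical arrows of a double category $\DAlg$.

Bourke and Garner~\cite{BG} call an \awfs \emph{cofibrantly generated} by a double category $\DJ$ of maps if $\DAlg$ is isomorphic to the double category of maps equipped with coherent fillers against $\DJ$. Their main theorem~\cite[Proposition~23 and Theorem~25]{BG} has two halves. When $\C$ is locally presentable, every small $\DJ$ cofibrantly generates an \awfs, and this \awfs is \emph{accessible}, meaning that $\mathsf L$ and $\mathsf R$ preserve $\lambda$-filtered colimits for some regular cardinal $\lambda$. Conversely, every accessible \awfs on $\C$ is cofibrantly generated by a small $\DJ$. The purpose of this paper is to give a simpler proof of both halves; the result appears as Theorem~\ref{thm:main}.

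The existing proofs rest on a good deal of machinery. For the first half, \cite{BG} obtains $\mathsf R$ as a coequaliser of free monads on pointed endofunctors, using Kelly's transfinite constructions~\cite{Kelly}, and then obtains the \awfs from a ``Beck theorem'' which recognises the double categories of the form $\DAlg$. Bourke~\cite[Proposition~13]{Bourke} later reduced the problem to the existence of a left adjoint. Van den Berg, Bourke and Seip~\cite{BBS} construct this adjoint explicitly, over a cocomplete base, by extending the algebraic chains of Koubek and Reiterman~\cite{KR} for pointed endofunctors so as to impose the vertical coherence conditions; van den Berg~\cite{Berg} makes the transfinite case constructive. For the second half, the only proof we know is that of~\cite{BG}. It uses the limit theorems of Makkai and Par\'e~\cite{MP} and Bird~\cite{Bird} to show that the category of $\mathsf L$-coalgebras and the category of composable pairs of coalgebras are locally presentable, and then finds compatible small dense subcategories of the two. Rosick\'y's analogue for non-algebraic systems~\cite[Theorem~4.3]{Rosicky} also goes through the local presentability of a category of coalgebras.

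Our proof uses none of these results. It has three steps, each with one idea.

The first step recovers an \awfs from free algebras and their composition. The definition of the comultiplication is that of~\cite[Proposition~2.8]{Garner10}, \cite[Theorem~2.24]{Riehl}, \cite[Theorem~4.15]{BR} and~\cite[Proposition~4]{BG}. In~\cite{BR,BG} the axioms are checked by separate pasting arguments, after which the composition of algebras is identified. We reverse the order. We first prove a general form of the familiar formula for a composite algebra (Lemma~\ref{lem:key}), and all the axioms follow from it by substitution. A few more lines give the whole of the Beck theorem~\cite[Theorem~6]{BG}, which is the other principal result of that paper.

The second step constructs the free algebras. As in Quillen's small object argument~\cite{Quillen}, we repeatedly adjoin fillers. However, we never write down the relations that they should satisfy: at each stage we identify two maps if they become equal in every algebra. Every equation valid in all algebras then holds in the colimit, so the coherence conditions need no individual attention. The principle is the old one behind Birkhoff's construction of free algebras and Freyd's adjoint functor theorem. The resulting description is impredicative, and so does not serve the constructive purposes of~\cite{BBS,Berg}.

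The third step is the converse. Bourke and Garner recover an algebra from its fillers against cofree coalgebras~\cite[Lemma~1 and Proposition~20]{BG}. We show that their argument can be run with a small set of cofree coalgebras, obtained by closing the presentable arrows under the two factors of the factorisation. These coalgebras need not be dense among all coalgebras, since the only colimits used are taken in $\C$ and $\Arr$.

Section~\ref{sec:background} recalls the definitions. Sections~\ref{sec:beck}, \ref{sec:existence} and~\ref{sec:converse} carry out the three steps in turn, and the last of them ends with the main theorem.

\section{Background on algebraic weak factorisation systems}
\label{sec:background}

As in~\cite{BG}, smallness is relative to a Grothendieck universe, and $\C$ is always locally small. A morphism of $\Arr$ is written $(u,v)\colon f\to g$, where $gu=vf$, and is called a \emph{square}. We quote two textbook results.

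\begin{itemize}
\item \emph{Beck's theorem}~\cite[\S VI.7]{MacLane}. A functor $V$ with a left adjoint is strictly monadic (that is, the comparison functor is an isomorphism) if and only if it creates coequalisers of those pairs whose images under $V$ have absolute coequalisers.
\item \emph{Local presentability}~\cite[Chapter~1]{AR}. If $\C$ is locally presentable, then each of its objects is presentable, and $\Arr$ is locally $\lambda$-presentable for all large enough regular $\lambda$. In a locally $\lambda$-presentable category, the $\lambda$-presentable objects have a small set of representatives, and each object is the $\lambda$-filtered colimit of all the representatives mapping to it.
\end{itemize}

\subsection{Algebraic weak factorisation systems}
\label{sec:awfs}

A \emph{functorial factorisation} writes each $f\colon A\to B$ as $Rf\cdot Lf\colon A\to Ef\to B$, and assigns functorially to each square $x=(u,v)\colon f\to g$ a map $Ex\colon Ef\to Eg$ such that $Lx=(u,Ex)\colon Lf\to Lg$ and $Rx=(Ex,v)\colon Rf\to Rg$ are squares. We put
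\[
\epsilon_f=(1,Rf)\colon Lf\to f \qquad\text{and}\qquad \eta_f=(Lf,1)\colon f\to Rf .
\]
An \awfs is a functorial factorisation with maps $\Delta_f\colon Ef\to ELf$ and $\mu_f\colon ERf\to Ef$ such that the squares $(1,\Delta_f)\colon Lf\to LLf$ extend $(L,\epsilon)$ to a comonad $\mathsf L$, the squares $(\mu_f,1)\colon RRf\to Rf$ extend $(R,\eta)$ to a monad $\mathsf R$, and the squares $\delta_f=(\Delta_f,\mu_f)\colon LRf\to RLf$ form a distributive law.

In components, the comonad axioms say that $\Delta_f\cdot Lf=LLf$ and that
\begin{equation}\label{eq:comonad}
\begin{aligned}
\Delta_{f'}\cdot E(a,b)&=E(a,E(a,b))\cdot\Delta_f, &\qquad RLf\cdot\Delta_f&=1,\\
\Delta_{Lf}\cdot\Delta_f&=E(1,\Delta_f)\cdot\Delta_f, & E(1,Rf)\cdot\Delta_f&=1,
\end{aligned}
\end{equation}
where $(a,b)\colon f\to f'$ is any square. The monad axioms are dual, and together these make $\delta$ a natural transformation. The distributive law axioms are
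\[
\delta\cdot L\eta=\eta L,\quad R\epsilon\cdot\delta=\epsilon R,\quad
\delta\cdot L\mu=\mu L\cdot R\delta\cdot\delta R,\quad
R\Delta\cdot\delta=\delta L\cdot L\delta\cdot\Delta R .
\]
Of their eight components, six are monad or comonad axioms. The other two, namely the domain component of the third and the codomain component of the fourth, both read
\begin{equation}\label{eq:dist}
\Delta_f\cdot\mu_f=\mu_{Lf}\cdot E(\Delta_f,\mu_f)\cdot\Delta_{Rf}.
\end{equation}

\subsection{Algebras, coalgebras and fillers}

An $\mathsf R$-algebra $\alg g=(g,p)$ is a map $g\colon C\to D$ together with $p\colon Eg\to C$ such that
\[
p\cdot Lg=1,\qquad g\cdot p=Rg,\qquad p\cdot\mu_g=p\cdot E(p,1).
\]
A square $(c,d)\colon g\to g'$ is an algebra map if $c\cdot p=p'\cdot E(c,d)$. Dually, an $\mathsf L$-coalgebra $\alg f=(f,s)$ has $s\cdot f=Lf$, $Rf\cdot s=1$ and $\Delta_f\cdot s=E(1,s)\cdot s$. Each square $x\colon f\to g$ from a coalgebra to an algebra has the diagonal filler
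\[
\Phi_{\alg f,\alg g}(x)=p\cdot Ex\cdot s,
\]
which is natural in coalgebra maps and in algebra maps. For the cofree coalgebra $\fl f=(Lf,\Delta_f)$ and any square $x\colon f\to g$, the last equation of~\eqref{eq:comonad} gives
\begin{equation}\label{eq:recover}
\Phi_{\fl f,\alg g}(x\cdot\epsilon_f)=p\cdot Ex .
\end{equation}
Taking $x=1$ shows that an algebra structure is determined by its fillers.

\subsection{Double categories of maps}

Let $\Sq$ be the double category of commutative squares in $\C$. For a double category $\DA$, we write $\A_1$ for its category of vertical arrows and squares. A double functor $V\colon\DA\to\Sq$ is \emph{concrete} if it is the identity on objects and horizontal arrows and $V_1\colon\A_1\to\Arr$ is faithful. We then write $\alg g$ for a vertical arrow over $g$, and $\alg h\star\alg g$ and $\alg 1_B$ for vertical composites and identities. To give an isomorphism over $\Sq$ between concrete double categories is to give an isomorphism over $\Arr$ between their categories $\A_1$ which preserves composites and identities of vertical arrows.

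The concrete double category $\DAlg$ has $\A_1=\Alg$; see~\cite[\S2]{Riehl} and~\cite[\S2.8]{BG}. An identity map $1_B$ has just one algebra structure, namely $R1_B$. The composite of algebras $\alg g$ and $\alg h$ is by definition the algebra $\alg h\cdot\alg g$ on $hg$ which satisfies
\begin{equation}\label{eq:algcomp}
\Phi_{\alg f,\alg h\cdot\alg g}(u,v)=\Phi_{\alg f,\alg g}\bigl(u,\Phi_{\alg f,\alg h}(gu,v)\bigr)
\end{equation}
for all coalgebras $\alg f$ and squares $(u,v)\colon f\to hg$. This double category is needed to state the theorems; our proofs use its composition only through~\eqref{eq:algcomp}.

\subsection{Cofibrant generation}

Let $U\colon\DJ\to\Sq$ be any double functor. For a vertical arrow $j$ of $\DJ$, we write its image as $Uj\colon A_j\to B_j$. A \emph{lifting operation} $\phi$ on a map $g$ chooses a diagonal filler $\phi_j(u,v)$ for each square $(u,v)\colon Uj\to g$, subject to
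\begin{align}
\phi_j(u,v)\cdot b&=\phi_i(ua,vb), \label{eq:hor}\\
\phi_{j\cdot i}(u,v)&=\phi_j\bigl(\phi_i(u,v\cdot Uj),v\bigr). \label{eq:vert}
\end{align}
In~\eqref{eq:hor}, $(a,b)$ is the image of a square $i\to j$ of $\DJ$; in~\eqref{eq:vert}, $i$ and $j$ are composable. We call $\alg g=(g,\phi)$ a \emph{fibration}. A \emph{map of fibrations} $(g,\phi)\to(g',\phi')$ is a square $(c,d)$ such that $c\cdot\phi_j(u,v)=\phi'_j(cu,dv)$ for all $j$, $u$ and $v$. This defines a category $\Fib$ over $\Arr$.

An identity map has a unique lifting operation. Fibrations $(g,\phi)$ and $(h,\psi)$ compose by giving $hg$ the fillers
\begin{equation}\label{eq:fibcomp}
(u,v)\mapsto\phi_j\bigl(u,\psi_j(gu,v)\bigr).
\end{equation}
These clearly satisfy~\eqref{eq:hor}, while both sides of~\eqref{eq:vert} reduce to $\phi_j(\phi_i(u,w\cdot Uj),w)$, where $w=\psi_{j\cdot i}(gu,v)$. We obtain a concrete double category $\Drl$ with $\A_1=\Fib$. An \awfs is \emph{cofibrantly generated} by $\DJ$ if $\DAlg\cong\Drl$ over $\Sq$~\cite[\S6.2]{BG}.

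\section{The Beck theorem from a single identity}
\label{sec:beck}

\subsection{Transposes}
\label{sec:transposes}

Let $V\colon\DA\to\Sq$ be concrete, and suppose that $V_1$ has a left adjoint $f\mapsto\fr f$ whose unit has identity codomain components. Write the unit as $(Lf,1)\colon f\to Rf$, and put $Ef=\dom Rf$. By naturality of the unit, the induced monad $\mathsf R$ acts on squares by $R(a,b)=(E(a,b),b)$, so we have a functorial factorisation.

Given a vertical arrow $\alg g$ and a square $(u,v)\colon f\to g$, the adjunction provides a unique map $[u,v]_{\alg g}\colon Ef\to\dom g$ such that
\[
([u,v]_{\alg g},v)\colon\fr f\to\alg g\ \text{ is a square of $\DA$}\qquad\text{and}\qquad [u,v]_{\alg g}\cdot Lf=u .
\]
The comparison functor $K\colon\A_1\to\Alg$ sends $\alg g$ to $(g,[1,1]_{\alg g})$, and the multiplication of $\mathsf R$ is $(\mu_f,1)$ with $\mu_f=[1,1]_{\fr f}$. For any square $(a,b)\colon f\to f'$ and any square $(c,d)\colon\alg g\to\alg g'$ of $\DA$, we have
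\begin{equation}\label{eq:rules}
\begin{aligned}
{[u,v]}_{\alg g}\cdot E(a,b)&=[ua,vb]_{\alg g}, &\qquad [Lf'\cdot a,b]_{\fr f'}&=E(a,b),\\
c\cdot[u,v]_{\alg g}&=[cu,dv]_{\alg g'}, & [u,v]_{\alg 1}&=v\cdot Rf .
\end{aligned}
\end{equation}
The last of these holds because the transposed square commutes; the others are general properties of an adjunction. Now define
\[
\Delta_f=[LLf,1]_{\fr f\star\fr Lf}\colon Ef\to ELf,
\]
so that $\Delta_f\cdot Lf=LLf$ and $(\Delta_f,1)\colon\fr f\to\fr f\star\fr Lf$ is a square of $\DA$.

\begin{Lemma}\label{lem:key}
For composable vertical arrows $\alg g$ and $\alg h$ and any square $(u,v)\colon f\to hg$,
\begin{equation}\label{eq:key}
[u,v]_{\alg h\star\alg g}=[u,w]_{\alg g}\cdot\Delta_f,\qquad\text{where } w=[gu,v]_{\alg h}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $w\cdot Lf=gu$, we have a square $(u,w)\colon Lf\to g$, so the right-hand side is defined. Each region of
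\[
\xymatrix@C=4.5em@R=1.6em{
Ef\ar[dd]_{\fr f}\ar[r]^{\Delta_f} & ELf\ar[d]_{\fr Lf}\ar[r]^{[u,w]_{\alg g}} & \bullet\ar[d]^{\alg g}\\
& Ef\ar[d]_{\fr f}\ar[r]^{w} & \bullet\ar[d]^{\alg h}\\
\bullet\ar[r]_{1} & \bullet\ar[r]_{v} & \bullet
}
\]
is a square of $\DA$, and hence so is the composite. Its top edge precomposes with $Lf$ to give $[u,w]_{\alg g}\cdot LLf=u$, and so is $[u,v]_{\alg h\star\alg g}$.
\end{proof}

\subsection{The axioms}

\begin{Prop}\label{prop:awfs}
In the situation of Section~\ref{sec:transposes}, the maps $\Delta_f$ extend $\mathsf R$ to an \awfs, and $K$ preserves composites and identities of vertical arrows. So if $V_1$ is strictly monadic, then $\DA\cong\DAlg$ over $\Sq$.
\end{Prop}

\begin{proof}
We must prove~\eqref{eq:comonad} and~\eqref{eq:dist}. Each row of the following table is an instance of~\eqref{eq:key}, simplified by~\eqref{eq:rules}. The square $(u,v)$ has domain $f$ in the first five rows and $Rf$ in the last, and $z$ denotes $[LLLf,1]_{\fr f\star\fr Lf\star\fr LLf}$.
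{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|l}
\alg h & \alg g & (u,v) & w & \text{resulting equation}\\ \hline
\fr f' & \fr Lf' & (LLf'\cdot a,b) & E(a,b) & \Delta_{f'}\cdot E(a,b)=E(a,E(a,b))\cdot\Delta_f\\
\fr f & \alg 1 & (Lf,1) & 1 & 1=RLf\cdot\Delta_f\\
\alg 1 & \fr f & (Lf,1) & Rf & 1=E(1,Rf)\cdot\Delta_f\\
\fr f & \fr Lf\star\fr LLf & (LLLf,1) & 1 & z=\Delta_{Lf}\cdot\Delta_f\\
\fr f\star\fr Lf & \fr LLf & (LLLf,1) & \Delta_f & z=E(1,\Delta_f)\cdot\Delta_f\\
\fr f & \fr Lf & (\Delta_f,1) & \mu_f & \Delta_f\cdot\mu_f=\mu_{Lf}\cdot E(\Delta_f,\mu_f)\cdot\Delta_{Rf}
\end{array}
\]}%
In the last row, $w$ is computed using the second row, and the left-hand side using the fact that $(\Delta_f,1)$ is a square of $\DA$. Thus we have an \awfs.

For a coalgebra $\alg f=(f,s)$ we have $\Phi_{\alg f,K\alg g}(u,v)=[u,v]_{\alg g}\cdot s$. By~\eqref{eq:key} and coassociativity of $s$,
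\[
[u,v]_{\alg h\star\alg g}\cdot s=[u,w]_{\alg g}\cdot\Delta_f\cdot s=[u,w]_{\alg g}\cdot E(1,s)\cdot s=[u,ws]_{\alg g}\cdot s .
\]
Since $ws=\Phi_{\alg f,K\alg h}(gu,v)$, this says that $K(\alg h\star\alg g)$ satisfies the equation~\eqref{eq:algcomp} defining $K\alg h\cdot K\alg g$. Identities are preserved because their algebra structures are unique.
\end{proof}

\subsection{The Beck theorem}

Proposition~\ref{prop:awfs} is all that the main theorem needs, but it is now a short step to~\cite[Theorem~6]{BG}.

\begin{Thm}\label{thm:beck}
A concrete double category $V\colon\DA\to\Sq$ is isomorphic over $\Sq$ to the double category of algebras of an \awfs if and only if:
\begin{enumerate}[(i)]
\item $V_1$ is strictly monadic; and
\item $(g,1)\colon\alg g\to\alg 1$ is a square of $\DA$ for each vertical arrow $\alg g$.
\end{enumerate}
\end{Thm}

\begin{proof}
For $\DAlg$, (i) is clear and (ii) is the equation $g\cdot p=Rg$. Conversely, assume (i) and (ii). Every square $(vg,v)\colon g\to 1_X$ is then a square $\alg g\to\alg 1_X$ of $\DA$, being the composite of $(g,1)$ and $(v,v)$. So if $(\ell,s)\colon f\to Rf$ is the unit at $f$, then composition with $s$ is the bijection
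\[
\C(\cod Rf,X)\cong\A_1(\fr f,\alg 1_X)\cong\Arr(f,1_X)\cong\C(\cod f,X)
\]
for every $X$, whence $s$ is invertible. As $V_1$ is strictly monadic, we may transport $\fr f$ along $(1,s^{-1})$ and so assume that $s=1$. Proposition~\ref{prop:awfs} now applies.
\end{proof}

\section{Existence of cofibrantly generated awfs}
\label{sec:existence}

Throughout this section, $\C$ is cocomplete and $U\colon\DJ\to\Sq$ is a double functor with $\DJ$ small. We call the $U$-images of the objects of $\DJ$ the \emph{generating objects}, and assume that they are all $\lambda$-presentable for some regular cardinal $\lambda$.

\subsection{Free fibrations}

\begin{Prop}\label{prop:free}
The forgetful functor $V_1\colon\Fib\to\Arr$ has a left adjoint whose unit has identity codomain components.
\end{Prop}

\begin{proof}
Fix $f\colon A\to B$. By a \emph{test} $t$ we mean a fibration $(g_t,\phi^t)$ together with a square $(t_0,\bar t)\colon f\to g_t$. We construct a chain $(X_\alpha)_{\alpha\leqslant\lambda}$ in $\C$ with $X_0=A$ and, for each test $t$, an extension of $t_0$ to a cocone $t_\alpha\colon X_\alpha\to\dom g_t$. One of the tests is $(f,1)\colon f\to\alg 1_B$; we write its cocone as $r_\alpha\colon X_\alpha\to B$. The construction will ensure that
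\begin{equation}\label{eq:inv}
g_t\cdot t_\alpha=\bar t\cdot r_\alpha .
\end{equation}

At limit ordinals we take colimits. At a successor $\alpha+1$, consider all pairs of maps $x,y$ from a generating object to $X_\alpha$ such that $t_\alpha x=t_\alpha y$ for every test $t$. These pairs form a small set; let $X_\alpha\to Q_\alpha$ be their joint coequaliser, which is an epimorphism. Put
\[
X_{\alpha+1}=Q_\alpha+\sum_{(j,u,v)}B_j ,
\]
where $j$ ranges over the vertical arrows of $\DJ$ and $(u,v)$ over the squares $Uj\to r_\alpha$. The connecting map is $X_\alpha\to Q_\alpha\to X_{\alpha+1}$. Define $t_{\alpha+1}$ to be the map induced by $t_\alpha$ on $Q_\alpha$, and to be $\phi^t_j(t_\alpha u,\bar tv)$ on the summand $(j,u,v)$. In particular $r_{\alpha+1}$ is $v$ on this summand, so~\eqref{eq:inv} is maintained.

Let $Ef=X_\lambda$, with colimit maps $\iota_\alpha\colon X_\alpha\to Ef$, and let $Lf=\iota_0$ and $Rf=r_\lambda$. We show that $(Lf,1)\colon f\to Rf$ exhibits a free fibration.

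\smallskip
\emph{(a) Two maps from a generating object to $Ef$ are equal if they agree after every $t_\lambda$.} Indeed, by $\lambda$-presentability both factor through some $X_\alpha$ with $\alpha<\lambda$. The factorisations agree after every $t_\alpha$, and so are identified in $Q_\alpha$.

\smallskip
\emph{(b) $Rf$ has a lifting operation making each $(t_\lambda,\bar t)$ a map of fibrations.} Given $(u,v)\colon Uj\to Rf$, write $u=\iota_\alpha u'$ with $\alpha<\lambda$. The summand $(j,u',v)$ of $X_{\alpha+1}$ provides a map $\phi_j(u,v)\colon B_j\to Ef$ such that
\begin{equation}\label{eq:tested}
t_\lambda\cdot\phi_j(u,v)=\phi^t_j(t_\lambda u,\bar tv)\qquad\text{for every test } t .
\end{equation}
By (a), this map does not depend on $\alpha$ or $u'$. The test $f\to\alg 1_B$ gives $Rf\cdot\phi_j(u,v)=v$. The remaining axioms are $\phi_j(u,v)\cdot Uj=u$, \eqref{eq:hor} and~\eqref{eq:vert}. Each equates two maps from a generating object to $Ef$, and by~\eqref{eq:tested}, composing with $t_\lambda$ turns it into the same axiom for $\phi^t$. So each holds by (a).

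\smallskip
\emph{(c) Each test factors uniquely through $(Lf,1)$ by a map of fibrations.} One factorisation is $(t_\lambda,\bar t)$. Any other has the form $(m,\bar t)$ with $m\iota_0=t_0$, and we show by induction that $m\iota_\alpha=t_\alpha$ for all $\alpha\leqslant\lambda$. Limit stages are clear. The maps $m\iota_{\alpha+1}$ and $t_{\alpha+1}$ agree on $Q_\alpha$ because $X_\alpha\to Q_\alpha$ is epic. They agree on the summand $(j,u,v)$ because
\[
m\cdot\phi_j(\iota_\alpha u,v)=\phi^t_j(m\iota_\alpha u,\bar tv)=\phi^t_j(t_\alpha u,\bar tv). \qedhere
\]
\end{proof}

\subsection{Monadicity and accessibility}

Both properties follow from one observation.

\begin{Lemma}\label{lem:create}
$V_1\colon\Fib\to\Arr$ creates every colimit which is preserved by all the functors $\Arr(Uj,-)$.
\end{Lemma}

\begin{proof}
Let $(g_n,\phi^n)$ be a diagram of fibrations, and let $z_n=(c_n,d_n)\colon g_n\to g$ be such a colimit of the underlying diagram. The functions $x\mapsto c_n\cdot\phi^n_j(x)$ form a cocone on the sets $\Arr(Uj,g_n)$, so there is a unique function $\phi_j$ on $\Arr(Uj,g)$ with $\phi_j(z_nx)=c_n\cdot\phi^n_j(x)$. Each axiom for a lifting operation concerns a single square into $g$. That square has the form $z_nx$, and so the axiom follows from the same axiom for $\phi^n$ at $x$. For the same reason, a square from $g$ to a fibration preserves fillers as soon as its composites with all the $z_n$ do. So the $z_n$ form a colimit in $\Fib$.
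\end{proof}

\begin{Prop}\label{prop:exists}
$\DJ$ cofibrantly generates an \awfs whose comonad and monad preserve $\lambda$-filtered colimits.
\end{Prop}

\begin{proof}
Lemma~\ref{lem:create} applies to absolute coequalisers, so $V_1$ is strictly monadic by Proposition~\ref{prop:free} and Beck's theorem. Proposition~\ref{prop:awfs} then gives an \awfs with $\DAlg\cong\Drl$ over $\Sq$.

The lemma also applies to $\lambda$-filtered colimits. Indeed, $\Arr(Uj,g)$ is the pullback of $\C(A_j,\dom g)$ and $\C(B_j,\cod g)$ over $\C(A_j,\cod g)$, and pullbacks of sets commute with filtered colimits. So $V_1$ preserves $\lambda$-filtered colimits, and hence so does its composite $R$ with its left adjoint. So too does $L$, since $Lf$ is a map $\dom f\to\dom Rf$ and colimits in $\Arr$ are pointwise.
\end{proof}

\section{The characterisation of accessible awfs}
\label{sec:converse}

Now let $(\mathsf L,\mathsf R)$ be an accessible \awfs on a locally presentable category $\C$. Choose $\lambda$ such that $\Arr$ is locally $\lambda$-presentable and $R$ preserves $\lambda$-filtered colimits, and let $\PP_0$ be a small set of representatives of the $\lambda$-presentable objects of $\Arr$. For each $g$, the squares $x\colon f\to g$ with $f\in\PP_0$ form a $\lambda$-filtered colimit cocone. Since $E=\dom\cdot R$, each of the three families
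\begin{equation}\label{eq:cocones}
\dom x\colon\dom f\to\dom g,\qquad Ex\colon Ef\to Eg,\qquad ERx\colon ERf\to ERg
\end{equation}
is therefore a colimit cocone, and in particular is jointly epic. Let $\PP$ be the closure of $\PP_0$ under $L$ and $R$; it is still a small set.

\subsection{A small double category of cofree coalgebras}

We define $U\colon\DJ\to\Sq$ as follows. The objects of $\DJ$ are the domains and codomains of the members of $\PP$, and the horizontal arrows are all maps of $\C$ between these. A vertical arrow $A\to B$ is a string $j=\str{f_1,\dots,f_n}$ in $\PP$, with $n\geqslant0$, such that $Lf_1,\dots,Lf_n$ is a path from $A$ to $B$. Strings compose by concatenation, and $Uj=Lf_n\cdots Lf_1$.

An algebra $\alg g$ has a filler $\Phi^{\alg g}_j(u,v)$ for each square $(u,v)\colon Uj\to g$, obtained by lifting against $\fl f_1,\dots,\fl f_n$ in turn. Thus $\Phi^{\alg g}_{\str f}=\Phi_{\fl f,\alg g}$, the filler for an empty string is $u$, and~\eqref{eq:vert} holds. We take the squares $i\to j$ of $\DJ$ to be those squares $(a,b)\colon Ui\to Uj$ for which~\eqref{eq:hor} holds with $\phi=\Phi^{\alg g}$ for every algebra $\alg g$. These clearly include the identity squares of both kinds and are closed under horizontal composition. They are also closed under vertical composition, since for $(a,b)\colon i\to j$ and $(b,c)\colon i'\to j'$ we have
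\[
\Phi^{\alg g}_{j'\cdot j}(u,v)\cdot c
=\Phi^{\alg g}_{i'}\bigl(\Phi^{\alg g}_j(u,v\cdot Uj')\cdot b,\,vc\bigr)
=\Phi^{\alg g}_{i'}\bigl(\Phi^{\alg g}_i(ua,vc\cdot Ui'),\,vc\bigr)
=\Phi^{\alg g}_{i'\cdot i}(ua,vc).
\]
So $\DJ$ is a small double category, and each $\Phi^{\alg g}$ is a lifting operation by construction.

By~\eqref{eq:vert}, equality of lifting operations, and preservation of fillers by a square, may be checked on strings of length one. It follows that $\alg g\mapsto(g,\Phi^{\alg g})$ is a functor
\[
\Lambda\colon\Alg\to\Fib
\]
over $\Arr$. It follows too, on comparing~\eqref{eq:algcomp} with~\eqref{eq:fibcomp}, that $\Lambda$ preserves vertical composites. It preserves identities because their lifting operations are unique. To see that it is invertible, we need three kinds of square.

\begin{Lemma}\label{lem:squares}
For $f,f'\in\PP$ and any square $y\colon f'\to f$, the following are squares of $\DJ$:
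\[
\textup{(a)}\ Ly\colon\str{f'}\to\str f;\qquad
\textup{(b)}\ (1,\Delta_f)\colon\str f\to\str{Lf};\qquad
\textup{(c)}\ (1,\mu_f)\colon\str{f,Rf}\to\str f .
\]
\end{Lemma}

\begin{proof}
The first two are coalgebra maps. The third commutes because $\mu_f\cdot LRf=1$. Given an algebra $\alg g=(g,p)$ and a square $x=(u,v)\colon Lf\to g$, the filler $\Phi^{\alg g}_{\str{f,Rf}}(u,v\mu_f)$ is by definition the filler against $\fl Rf$ of the square
\[
(p\cdot Ex\cdot\Delta_f,\ v\mu_f)=(p,1)\cdot Rx\cdot\delta_f\colon LRf\to g .
\]
By associativity of $p$, naturality of $\mu$ and~\eqref{eq:dist}, this filler is
\[
p\cdot E(p,1)\cdot ERx\cdot E\delta_f\cdot\Delta_{Rf}
=p\cdot Ex\cdot\mu_{Lf}\cdot E\delta_f\cdot\Delta_{Rf}
=p\cdot Ex\cdot\Delta_f\cdot\mu_f
=\Phi^{\alg g}_{\str f}(x)\cdot\mu_f ,
\]
as required.
\end{proof}

\subsection{Recovering the algebras}

\begin{Prop}\label{prop:iso}
$\Lambda$ is an isomorphism, so that $\DJ$ cofibrantly generates $(\mathsf L,\mathsf R)$.
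\end{Prop}

\begin{proof}
Let $(g,\phi)$ be a fibration. For $f\in\PP$ and $x=(u,v)\colon f\to g$, put
\[
q(x)=\phi_{\str f}(x\cdot\epsilon_f)=\phi_{\str f}(u,v\cdot Rf)\colon Ef\to\dom g .
\]
The squares (a) of Lemma~\ref{lem:squares} give $q(x)\cdot Ey=q(xy)$. So by~\eqref{eq:cocones} there is a unique map $p\colon Eg\to\dom g$ such that
\begin{equation}\label{eq:p}
p\cdot Ex=q(x)
\end{equation}
whenever $f\in\PP_0$. In fact~\eqref{eq:p} holds for every $f\in\PP$, since its two sides agree on the jointly epic family of maps $Ey$, where $y\colon f'\to f$ and $f'\in\PP_0$.

If $(g,\phi)$ is the image of an algebra, then by~\eqref{eq:recover} its structure map is $p$. So $\Lambda$ is injective on objects. If $(c,d)\colon\Lambda(g,p)\to\Lambda(g',p')$ is a map of fibrations, then~\eqref{eq:recover} gives $c\cdot p\cdot Ex=p'\cdot E(c,d)\cdot Ex$ for all $x\colon f\to g$ with $f\in\PP_0$, so that $(c,d)$ is an algebra map. So $\Lambda$ is fully faithful.

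It remains to show, for an arbitrary fibration, that $(g,p)$ is an algebra with image $(g,\phi)$. As $q(x)$ is a filler, we have
\[
p\cdot Lg\cdot u=q(x)\cdot Lf=u\qquad\text{and}\qquad g\cdot p\cdot Ex=v\cdot Rf=Rg\cdot Ex ,
\]
whence $p\cdot Lg=1$ and $g\cdot p=Rg$ by~\eqref{eq:cocones}. Next, the squares (c) and~\eqref{eq:vert} give
\[
q(x)\cdot\mu_f=\phi_{\str{f,Rf}}(u,v\cdot RRf)=\phi_{\str{Rf}}\bigl(q(x),v\cdot RRf\bigr)=q\bigl((p,1)\cdot Rx\bigr),
\]
because $(p,1)\cdot Rx=(q(x),v)$. By~\eqref{eq:p} and naturality of $\mu$, this says that
\[
p\cdot\mu_g\cdot ERx=p\cdot E(p,1)\cdot ERx ,
\]
so $p\cdot\mu_g=p\cdot E(p,1)$ by~\eqref{eq:cocones}. Thus $\alg g=(g,p)$ is an algebra.

Finally, let $f\in\PP$ and let $x\colon Lf\to g$ be any square. Since $x=x\cdot\epsilon_{Lf}\cdot(1,\Delta_f)$, the squares (b) and~\eqref{eq:p} give
\[
\phi_{\str f}(x)=\phi_{\str{Lf}}(x\cdot\epsilon_{Lf})\cdot\Delta_f=p\cdot Ex\cdot\Delta_f=\Phi^{\alg g}_{\str f}(x).
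\]
Hence $\phi=\Phi^{\alg g}$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}[Bourke and Garner]\label{thm:main}
Let $\C$ be locally presentable. Every small double category $\DJ\to\Sq$ cofibrantly generates an \awfs on $\C$, and an \awfs on $\C$ arises in this way if and only if it is accessible.
\end{Thm}

\begin{proof}
A small set of objects of $\C$ consists of $\lambda$-presentable objects for some $\lambda$, so by Proposition~\ref{prop:exists} each small $\DJ$ cofibrantly generates an accessible \awfs. Any other \awfs cofibrantly generated by $\DJ$ has an isomorphic category of algebras over $\Arr$, hence an isomorphic monad, and so is accessible too. Conversely, each accessible \awfs is cofibrantly generated by a small double category, by Proposition~\ref{prop:iso}.
\end{proof}

\begin{Rk}
The two halves of the proof use different parts of the hypothesis. Section~\ref{sec:existence} needs only that $\C$ be cocomplete and that the generating objects be presentable, a generality already reached in~\cite{BBS}. Section~\ref{sec:converse} does not use cocompleteness: it needs only a small set $\PP_0$ for which the families~\eqref{eq:cocones} are colimit cocones.
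\end{Rk}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BR} T.~Barthel and E.~Riehl, On the construction of functorial factorizations for model categories, \emph{Algebr. Geom. Topol.} 13 (2013), 1089--1124.

\bibitem{Berg} B.~van den Berg, Initial algebras from constructive ordinals, arXiv:2607.25460, 2026.

\bibitem{BBS} B.~van den Berg, J.~Bourke and P.~Seip, A constructive approach to the double-categorical small object argument, arXiv:2512.11692, 2025.

\bibitem{Bird} G.~J.~Bird, \emph{Limits in 2-categories of locally-presented categories}, PhD thesis, University of Sydney, 1984.

\bibitem{Bourke} J.~Bourke, An orthogonal approach to algebraic weak factorisation systems, \emph{J. Pure Appl. Algebra} 227 (2023); arXiv:2204.09584.

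\bibitem{BG} J.~Bourke and R.~Garner, Algebraic weak factorisation systems I: accessible AWFS, \emph{J. Pure Appl. Algebra} 220 (2016), 108--147; arXiv:1412.6559.

\bibitem{Garner09} R.~Garner, Understanding the small object argument, \emph{Appl. Categ. Structures} 17 (2009), 247--285.

\bibitem{Garner10} R.~Garner, Homomorphisms of higher categories, \emph{Adv. Math.} 224 (2010), 2269--2311.

\bibitem{GT} M.~Grandis and W.~Tholen, Natural weak factorization systems, \emph{Arch. Math. (Brno)} 42 (2006), 397--408.

\bibitem{Kelly} G.~M.~Kelly, A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on, \emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem{KR} V.~Koubek and J.~Reiterman, Categorical constructions of free algebras, colimits, and completions of partial algebras, \emph{J. Pure Appl. Algebra} 14 (1979), 195--231.

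\bibitem{MacLane} S.~Mac~Lane, \emph{Categories for the working mathematician}, 2nd ed., Grad. Texts in Math. 5, Springer, 1998.

\bibitem{MP} M.~Makkai and R.~Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemp. Math. 104, Amer. Math. Soc., 1989.

\bibitem{Quillen} D.~G.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem{Riehl} E.~Riehl, Algebraic model structures, \emph{New York J. Math.} 17 (2011), 173--231.

\bibitem{Rosicky} J.~Rosick\'y, Accessible model categories, \emph{Appl. Categ. Structures} 25 (2017), 187--196.

\end{thebibliography}

\end{document}
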